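\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\FH}{Fr\'echet--Hoeffding}
\newcommand{\Fex}{\mathcal F^{S,\pi}}
\newcommand{\Frel}{\mathcal F^{S,\pi}_{\preceq_0}}

\title{Improved Fr\'echet--Hoeffding bounds in every dimension:\\ the optimal constant and a classification of sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the improved upper \FH{} bound for distribution functions on $\R^d$ whose values are constrained on a set $S$. Bartl, Kupper, Lux and Papapantoleon proved for $d=2$ that it is pointwise sharp under marginal uncertainty, and stated the same for all $d$. We show that the statement fails for every $d\ge3$, and we determine what is true instead. The best possible bound is at least $2/d$ times the improved \FH{} bound, and this constant is optimal. The two bounds agree for all data if and only if $S$ contains no odd cycle, an explicit order configuration. For the class with exact marginals and exact values we classify, in every dimension and without assumptions on $S$, the sets for which the bound is always pointwise sharp. When $d\ge3$, no bounded set with more than one point has this property.
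\end{abstract}

\noindent\textbf{Keywords:} Fr\'echet classes, improved \FH{} bounds, pointwise sharpness, marginal uncertainty, balanced matrices.

\section{Introduction}

A distribution function on $\R^d$, $d\ge2$, with marginals $F_1^*,\dots,F_d^*$ is at most the upper \FH{} bound
\[
M(x):=\min_{j}F_j^*(x_j).
\]
In model-free finance, $M(x)$ is the largest price of a multi-asset digital option that is compatible with all single-asset option prices. It can be lowered when the prices of some other digital options are known.

Let $S\subset\R^d$ be an arbitrary set. By \emph{data} we mean a choice of marginals $F_j^*$ and of numbers $\pi_s\in[0,1]$, $s\in S$. Following Bartl, Kupper, Lux and Papapantoleon \cite{BKLP}, we consider two Fr\'echet classes. The \emph{exact} class $\Fex$ consists of the distribution functions $F$ with marginals $F_j^*$ and $F(s)=\pi_s$ on $S$. The data are \emph{consistent} if this class is non-empty. The \emph{relaxed} class $\Frel$ consists of the distribution functions $F$ of sub-probability measures whose marginals are dominated, as measures, by the given ones, and which satisfy $F(s)\le\pi_s$ on $S$. Both classes lie below the improved upper \FH{} bound of Tankov \cite{T} and Lux and Papapantoleon \cite{LP},
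\begin{equation}\label{eq:B}
\B:=M\wedge D,\qquad D:=\inf_{s\in S}\beta_s,\qquad
\beta_s(x):=\pi_s+\sum_{j=1}^d\big(F_j^*(x_j)-F_j^*(s_j)\big)^+ .
\end{equation}
Write $V(x)$ and $V_0(x)$ for the supremum of $F(x)$ over $\Fex$ and over $\Frel$. Then $V\le V_0\le\B$. The bound is \emph{pointwise sharp} for the respective class if $V=\B$, or $V_0=\B$, on $\R^d$.

The sharpness theorem of \cite[Theorems 3.1 and 4.1]{BKLP} states that $V_0=\B$. Its proof is written for $d=2$, and higher dimensions are said to be analogous. The appendix by Eckstein in the same article shows that $V<\B$ can occur for a set of four points in the plane.

The relaxed problem is in fact different in higher dimensions. Let $d=3$, let all marginals be uniform on $\{0,1,2\}$, and take
\[
S=\{(2,0,0),(0,2,0),(0,0,2)\},\qquad \pi=0,\qquad x=(1,1,1).
\]
The uniform law on the cyclic shifts of $(0,1,2)$ shows that these data are consistent, and $\B(x)=2/3$. Every atom $y\le x$ of an admissible measure has at least two coordinates equal to $1$. Hence $2V_0(x)\le 3\cdot\frac13$, that is, $V_0(x)\le1/2$.

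This raises the questions of how large the gap can be and when it vanishes. We prove three results.
\begin{itemize}
\item For all $d$, $S$ and data, $M\wedge\frac2dD\le V_0\le M\wedge D$. In particular $V_0\ge\frac2d\B$, and the constant $2/d$ is optimal, even for consistent data (Theorem \ref{thm:const}). The case $d=2$ is the theorem proved in \cite{BKLP}.
\item The equality $V_0=\B$ holds for all data if and only if $S$ contains no odd cycle. The same criterion decides the question at each single point (Theorem \ref{thm:relaxed}).
\item The equality $V=\B$ holds for all consistent data if and only if $S$, after adding its limits from above, belongs to a short explicit list (Theorem \ref{thm:exact}).
\end{itemize}
The last two results are statements about the set $S$. For other sets the bound may still be sharp for particular data.

Sections \ref{sec:const}, \ref{sec:relaxed} and \ref{sec:exact} contain these three theorems, each with a discussion of the related literature. Appendix \ref{sec:hard} shows that computing $V_0$ in general is NP-hard.

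\section{Optimal two-sided bounds for the class $\Frel$}\label{sec:const}

It is convenient to work with measures. For $a,b\in\R^d$, the relations $a\le b$ and $a<b$ are meant in every coordinate, and $e_j$ is the $j$-th unit vector. A real interval $(t,t']$ is empty if $t\ge t'$. Put $A^s:=\{y\in\R^d:y\le s\}$. Let $\nu_j$ be the law with distribution function $F_j^*$, and let $G_j$ be its quantile function, so that $G_j(p)\le t$ if and only if $p\le F_j^*(t)$. Denoting the marginals of a Borel measure $\mu$ by $\mu_j$, the two classes correspond to
\begin{align*}
\Q&:=\{\mu:\ \mu_j=\nu_j\text{ for all }j,\ \ \mu(A^s)=\pi_s\text{ for all }s\in S\},\\
\Q_0&:=\{\mu:\ \mu_j\le\nu_j\text{ for all }j,\ \ \mu(A^s)\le\pi_s\text{ for all }s\in S\}.
\end{align*}
For all $s,x,y\in\R^d$ we have
\begin{equation}\label{eq:ell}
\ell_{s,x}(y):=1_{A^s}(y)+\sum_{j=1}^d1_{(s_j,x_j]}(y_j)-1_{A^x}(y)\ge0 .
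\end{equation}
Thus $\beta_s(x)$ is the price of a superhedge of $1_{A^x}$ by one box and $d$ strips. When $x$ is fixed we abbreviate
\[
u_j:=F_j^*(x_j),\qquad \tau_j(s):=\nu_j((s_j,x_j])=(u_j-F_j^*(s_j))^+ .
\]

\begin{theorem}\label{thm:const}
For every $S\subset\R^d$, all data and every $x\in\R^d$,
\begin{equation}\label{eq:const}
M(x)\wedge\frac2d\,D(x)\ \le\ V_0(x)\ \le\ M(x)\wedge D(x).
\end{equation}
Conversely, let the marginals be continuous, $x\in\R^d$ and $0<q<\sum_ju_j$. Then there are $S$ and $\pi$ with $D(x)=q$ for which the first inequality is an equality. If $u_1+u_2\le1$, these data are consistent.
\end{theorem}

Taking $q\le M(x)$ gives $V_0(x)=\frac2d\B(x)>0$, so the constant cannot be increased in any dimension.

\begin{remark}
The proof uses uniform random variables with constant sum, which go back to Gaffke and R\"uschendorf \cite{GR}. The same device underlies Lov\'asz's bound $d/2$ for the ratio of integral to fractional covers in $d$-partite hypergraphs; see \cite{AHK}. The extremal example is built on the simplex, whose maximal mass under uniform marginals is known to be $2/d$; see \cite{AHKM,CW}.
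\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:const}]
The second inequality follows by integrating \eqref{eq:ell} and $1_{A^x}\le1_{\{y_j\le x_j\}}$.

\emph{Step 1: The first inequality.} There are uniform variables $U_1,\dots,U_d$ on $[0,1]$ with sum $d/2$. Indeed, for $U$ uniform, concatenate pairs $(U,1-U)$ and, if $d$ is odd, one triple that equals $(U,U+\frac12,1-2U)$ on $\{U<\frac12\}$ and $(U,U-\frac12,2-2U)$ otherwise.

Let $m:=M(x)\wedge\frac2dD(x)$, which we may assume positive. Put $Y_j:=G_j(u_j-mU_j)$ and let $\mu$ be $m$ times the law of $Y$. Then $\mu_j$ is the image under $G_j$ of Lebesgue measure on $(u_j-m,u_j)$. Hence $\mu_j\le\nu_j$ and $\mu(A^x)=m$. If $Y\le s$, then $mU_j\ge\tau_j(s)$ for every $j$, and therefore
\[
\tau_1(s)\le mU_1\le\frac{dm}2-\sum_{j\ge2}\tau_j(s).
\]
For $s\in S$ we have $dm/2\le\beta_s(x)$, so
\[
\mu(A^s)\le\Big(\frac{dm}2-\sum_j\tau_j(s)\Big)^+\le\pi_s .
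\]
Thus $\mu\in\Q_0$ and $V_0(x)\ge m$.

\emph{Step 2: Optimality.} Define $h(y):=\sum_j(u_j-F_j^*(y_j))$ on $A^x$, and let $S:=\{s\le x:h(s)\ge q\}$ and $\pi:=0$. Since $h$ is continuous, $D(x)=q$. Let $\mu\in\Q_0$ and $m:=\mu(A^x)$. The set $\{y\le x:h(y)>q\}$ is $\mu$-null, because it is covered by the boxes $A^{r\wedge x}$ with $r\in\mathbb Q^d$ and $r\wedge x\in S$.

The image of $\mu|_{A^x}$ under $y\mapsto u_j-F_j^*(y_j)$ has mass $m$ and is dominated by Lebesgue measure on $[0,\infty)$. Its first moment is therefore at least $m^2/2$. Summing over $j$ gives
\[
\frac{dm^2}2\le\int_{A^x}h\ud\mu\le qm ,
\]
so $m\le M(x)\wedge 2q/d$. Finally, if $u_1+u_2\le1$, a coupling of the $\nu_j$ whose first two coordinates are countermonotone gives no mass to $A^x$, and so belongs to $\Q$.
\end{proof}

\section{Sharpness of the improved bound for the class $\Frel$}\label{sec:relaxed}

We now determine when the second inequality in \eqref{eq:const} is an equality. The following configuration generalizes the three points from the introduction.

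\begin{definition}
Let $k\ge3$ be odd. Points $s^1,\dots,s^k\in S$ form an \emph{odd cycle} if there are distinct coordinates $j_1,\dots,j_k$ and real numbers $t_1,\dots,t_k$ such that, with indices modulo $k$,
\begin{equation}\label{eq:cycle}
s^n_{j_l}<t_l\quad\Longleftrightarrow\quad n\in\{l,l+1\}.
\end{equation}
The cycle lies \emph{below} $x$ if this can be achieved with $t_l\le x_{j_l}$ for all $l$.
\end{definition}

\begin{theorem}\label{thm:relaxed}
Let $S\subset\R^d$ be arbitrary.
\begin{enumerate}
\item[(i)] For $x\in\R^d$, the equality $V_0(x)=\B(x)$ holds for all data if and only if $S$ contains no odd cycle below $x$. In that case the supremum $V_0(x)$ is attained.
\item[(ii)] The bound $\B$ is pointwise sharp for $\Frel$ for all data if and only if $S$ contains no odd cycle. For finite $S$, this equivalence also holds when only consistent data are admitted.
\end{enumerate}
\end{theorem}

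\begin{remark}
An odd cycle needs at least three coordinates, and its points are pairwise incomparable. So $V_0=\B$ when $d=2$, and also in any dimension when $S$ is a union of two totally ordered sets. By weak duality, the superhedging price $\phi_0(1_{A^x})$ of \cite{BKLP} lies between $V_0(x)$ and $\B(x)$. It is therefore given by the explicit formula \eqref{eq:B} whenever there is no odd cycle below $x$.
\end{remark}

A $0$--$1$ matrix $N$ is \emph{balanced} if it has no square submatrix of odd order with exactly two ones in each row and each column. We use the following theorem of Berge \cite{Be} and Fulkerson, Hoffman and Oppenheim \cite{FHO}:
\begin{equation}\label{eq:FHO}
\text{if $N$ is balanced, all vertices of }\{z: \mathbf 0\le z\le\mathbf 1,\ Nz\ge\mathbf 1\}\text{ are $0$--$1$ vectors.}
\end{equation}
Matuschke \cite{Ma} has applied it in a closely related way, to construct random sets with given inclusion probabilities.

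We also use that the couplings of given laws $\rho_1,\dots,\rho_d$ form a weakly compact set on which $P\mapsto P(A^s)$ is continuous. For the continuity, take a continuous $f$ with $1_{A^s}\le f\le1_{A^{s+\varepsilon\mathbf 1}}$. Then $|\int f\ud P-P(A^s)|\le\sum_j\rho_j((s_j,s_j+\varepsilon])$, which tends to $0$ with $\varepsilon$, uniformly in $P$.

\begin{lemma}\label{lem:cycle}
Let $S$ contain an odd cycle as in \eqref{eq:cycle}.
\begin{enumerate}
\item[(i)] If the cycle lies below $x$, there are data with $V_0(x)<\B(x)$.
\item[(ii)] If there are $t_l'>t_l$ such that $s_{j_l}\notin[t_l,t_l')$ for all $s\in S$ and all $l$, then there are consistent data and a point $x$ with $V_0(x)<\B(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relabel the coordinates so that $j_l=l$, and choose $r\in\R^d$ with $r\le s^n$ for all $n$. In case (i), require also $r\le x$, and choose $t_l'>x_l$. In case (ii), put $x:=(t_1,\dots,t_k,r_{k+1},\dots,r_d)$. In both cases let
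\[
\nu_l:=\tfrac1k\delta_{r_l}+\tfrac1k\delta_{t_l}+\tfrac{k-2}k\delta_{t_l'}\quad(l\le k),\qquad \nu_j:=\delta_{r_j}\quad(j>k).
\]
Then $M(x)=2/k$. Suppose that $\pi$ vanishes on the cycle, and let $y\le x$ be an atom of some $\mu\in\Q_0$. As $y\not\le s^n$, we have $y_{n-1}=t_{n-1}$ or $y_n=t_n$, for every $n$. Since $k$ is odd, $y_l=t_l$ for at least $(k+1)/2$ indices $l$. Consequently
\[
\frac{k+1}2\,\mu(A^x)\le\sum_{l=1}^k\nu_l(\{t_l\})=1,\qquad\text{so that}\qquad V_0(x)\le\frac2{k+1}.
\]
It remains to choose such a $\pi$ with $D(x)\ge2/k$. In case (i), take $\pi=1$ off the cycle and note that $\beta_{s^n}(x)=2/k$.

In case (ii), define $y^1,\dots,y^k$ by $y^n_n=r_n$, $y^n_{n+1}=t_{n+1}$, $y^n_l=t_l'$ for the other $l\le k$, and $y^n_j=r_j$ for $j>k$. The uniform law $\mu^0$ on these points has marginals $\nu_j$. Put $\pi_s:=\mu^0(A^s)$. Each $y^n$ satisfies $y^n_l<t_l$ for only one $l$, so $\pi$ vanishes on the cycle.

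Let $s\in S$. If $s\not\ge r$, then $\tau_j(s)=u_j\ge2/k$ for some $j$. Otherwise $\beta_s(x)=\pi_s+|L|/k$, where $L:=\{l\le k:s_l<t_l\}$. By hypothesis $s_l\ge t_l'$ for the remaining $l\le k$, so $y^n\le s$ whenever $L\subset\{n\}$. Hence $\pi_s=1$ if $L=\emptyset$, and $\pi_s\ge1/k$ if $|L|=1$. In all cases $\beta_s(x)\ge2/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relaxed}]
Lemma \ref{lem:cycle} gives all the necessity statements. Here, for finite $S$, we lower each $t_l$ slightly so that it is not a coordinate of a point of $S$; part (ii) of the lemma then applies.

Now assume that there is no odd cycle below $x$, and that $q:=\B(x)>0$. Let $\rho_j$ be the law of $G_j(u_j-qU)$, with $U$ uniform on $[0,1]$. It is concentrated on $(-\infty,x_j]$ and satisfies
\[
q\rho_j\le\nu_j,\qquad \rho_j((s_j,x_j])=1\wedge\frac{\tau_j(s)}q .
\]
We shall find a coupling $P$ of the $\rho_j$ with $P(A^s)\le\pi_s/q$ for all $s\in S$. Then $qP\in\Q_0$ gives mass $q$ to $A^x$, as required. By compactness, it suffices to satisfy the constraints for $s$ in a finite set $S'\subset S$.

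\emph{Step 1: A balanced matrix.} Cut $(-\infty,x_j]$ at the points $s_j<x_j$, $s\in S'$, into intervals $I$ that are open on the left and closed on the right. Let $N$ have a column $(j,I)$ for each such interval and an extra column for each $s\in S'$. It has two kinds of rows. The row of $s\in S'$ has its ones in the extra column of $s$ and in the columns $(j,I)$ with $I\subset(s_j,x_j]$. The row of $j\in\{1,\dots,d\}$ has its ones in all the columns $(j,I)$.

Suppose that $N$ is not balanced. Decomposing a forbidden submatrix into cycles, we find a submatrix of odd order $k\ge3$ whose $l$-th column has ones exactly in rows $l$ and $l+1$ modulo $k$. It contains no extra column, because those have a single one. Any two columns of $N$ with the same $j$ have nested supports, so the columns $(j_l,I_l)$ of the submatrix have distinct $j_l$. The row of a coordinate $j$ therefore has at most one $1$ in these columns, and does not occur. So the rows are points $s^1,\dots,s^k$ of $S'$. They satisfy \eqref{eq:cycle} with $t_l:=\max I_l\le x_{j_l}$, a contradiction.

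\emph{Step 2: The coupling.} Put $z_{j,I}:=\rho_j(I)$ and $z_s:=1\wedge(\pi_s/q)$. The entry of $Nz$ in row $j$ is $1$. Its entry in row $s$ is at least $1\wedge(\beta_s(x)/q)=1$. By \eqref{eq:FHO}, $z$ is the mean of a random $0$--$1$ vector $Z$ with $NZ\ge\mathbf 1$.

The sum $\sum_IZ_{j,I}$ is at least $1$ and has mean $1$. So almost surely there is exactly one interval $I^j$ with $Z_{j,I^j}=1$. Given $Z$, draw $Y_j$ from $\rho_j$ conditioned on $I^j$. Then $Y_j$ has law $\rho_j$. If $Y\le s$, no $I^j$ is contained in $(s_j,x_j]$, and the row of $s$ forces $Z_s=1$. Hence the law $P$ of $Y$ satisfies $P(A^s)\le z_s\le\pi_s/q$.
\end{proof}

\section{Sharpness of the improved bound for the class $\Fex$}\label{sec:exact}

For the exact class, several sufficient conditions are known when $d=2$. The bound $\B$ is a distribution function if $S$ is a single point (Nelsen \cite{N}) or a decreasing set (Tankov \cite{T}). Further conditions were found by Bernard et al.\ \cite{BJV,BLMZ}, and finite grids were treated by Carley \cite{C}. Best possible bounds for two points are due to Mardani-Fard et al.\ \cite{MF}. For $d=3$, one point is covered by De Baets et al.\ \cite{DB}. On the other side are Eckstein's example and the best possible bivariate bounds for a given diagonal or curvilinear section \cite{KMS,OSZ}, which can be smaller than $\B$. The next theorem gives a necessary and sufficient condition in every dimension.

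Call $S$ \emph{right-closed} if $x\in S$ whenever $S$ contains points $s^n\ge x$ with $s^n\to x$. Adding all such limits to $S$ produces a right-closed set. Since distribution functions are right-continuous, consistent data extend uniquely to the larger set, and neither $\Q$ nor $\B$ changes. So there is no loss of generality in assuming that $S$ is right-closed. Call $S$ \emph{universal} if $V=\B$ on $\R^d$ for all consistent data.

\begin{theorem}\label{thm:exact}
A right-closed set $S\subset\R^d$ is universal if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $|S|\le1$, or $d=2$ and $|S|=2$;
\item[(b)] $d=2$, and $(a_1,c_2)\in S$ and $(c_1,a_2)\in S$ whenever $a,c\in S$ and $a\le c$;
\item[(c)] $d\ge3$ and $S=T_1\times\dots\times T_d$, where every $T_j$ is unbounded above and at most two of the $T_j$ are not intervals.
\end{enumerate}
In case (b), the bound $\B$ itself belongs to $\Fex$ for all consistent data.
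\end{theorem}

Necessity rests on two lemmas which force new points into $S$. In both of them, $S$ is right-closed and universal. A function $g\ge0$ on $\R^d$ is a \emph{certificate at $x$} if $g+1_{A^x}$ is a finite linear combination of functions $1_{A^s}$, $s\in S$, and of bounded Borel functions of one coordinate. In financial terms, $g$ is the surplus of a superhedge in which short sales are allowed.

\begin{lemma}\label{lem:test}
Let $g$ be a certificate at $x$, and put $Z:=\{g=0\}\setminus A^x$.
\begin{enumerate}
\item[(i)] If for every $j$ there is $y\in Z$ with $y_j=x_j$, then $S$ contains a point $s\ge x$.
\item[(ii)] If, in addition, for every $j$ and $\varepsilon>0$ there is $y\in Z$ with $y\le x+\varepsilon e_j$, then $x\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a finite set $Y\subset Z$ that contains points as in the hypotheses. Use the data generated by the uniform law $\mu$ on $Y$. Every $\mu'\in\Q$ satisfies
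\[
\mu'(A^x)\le\int(g+1_{A^x})\ud\mu'=\int(g+1_{A^x})\ud\mu=0 .
\]
Hence $\B(x)=V(x)=0$. Since $M(x)>0$ and all $\beta_s(x)$ are integer multiples of $1/|Y|$, some $s\in S$ has $\beta_s(x)=0$. Each $\nu_j$ has an atom at $x_j$, so $s\ge x$. Moreover $\pi_s=0$, so $A^s$ misses $Y$. In case (ii) this gives $s_j<x_j+\varepsilon$ for all $j$. As $\varepsilon$ was arbitrary, $x\in S$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $a,b,c\in S$ and $J\subset\{1,\dots,d\}$. Put $x_j:=a_j$ for $j\in J$ and $x_j:=c_j$ for $j\notin J$. Assume that $x\not\le a$, that $a_j<b_j\wedge c_j$ for $j\in J$, and that for each $j\notin J$ either $b_j<c_j$ or $b_j=c_j\le a_j$. Then $x\in S$.
\end{lemma}

\begin{proof}
Consider
\[
g:=1_{A^a}-1_{A^b}+1_{A^c}-1_{A^x}+\sum_{j\in J}1_{(c_j,b_j]}(y_j)+\sum_{j\notin J}1_{(a_j,b_j]}(y_j).
\]
With $b':=b\wedge c$ we have $g=1_{A^c\setminus(A^x\cup A^{b'})}+\ell_{a,x\wedge b'}+\ell_{b',b}$. By \eqref{eq:ell}, $g$ is a certificate at $x$.

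The point $x$ lies in none of the strips appearing in $g$. Since $x\not\le a$, a point $x+re_j$ with $x_j+r>b_j\vee c_j$ lies in none of the strips and in none of the four boxes. It therefore belongs to $Z$. This verifies hypothesis (i) of Lemma \ref{lem:test}. It also verifies (ii) for $j\notin J$, where every $r>0$ is allowed.

For $j\in J$ and small $\varepsilon>0$, let $y:=(a\wedge b\wedge c)+\varepsilon e_j\le x+\varepsilon e_j$. This point lies in $A^b$ and $A^c$, but not in $A^a$, $A^x$ or any strip. Thus $y\in Z$, and Lemma \ref{lem:test} gives $x\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}: necessity]
Let $S$ be universal.

\emph{Step 1: The case $d=2$.} Call a pair $a\le c$ in $S$ \emph{defective} if it violates (b). Such a pair satisfies $a<c$. We claim that
\begin{equation}\label{eq:defect}
S\subset\{b:b\le a\}\cup\{b:b\ge c\}\qquad\text{for every defective pair }(a,c).
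\end{equation}
If $b\in S$ lies outside this union, then $b_1>a_1$ and $b_2<c_2$, after exchanging the coordinates if necessary. Lemma \ref{lem:corner} with $J=\{1\}$ gives $(a_1,c_2)\in S$. A second application, with this point in the role of $b$ and $J=\{2\}$, gives $(c_1,a_2)\in S$. So the pair is not defective, which proves \eqref{eq:defect}.

Suppose that a defective pair $(a,c)$ exists, and let $a'\in S$ with $a'\le a$. By \eqref{eq:defect}, $(a_1',c_2)\notin S$, so $(a',c)$ is defective too. Applying \eqref{eq:defect} to this pair gives $a\le a'$, so $a'=a$. In the same way, $c$ is the only point of $S$ above $c$. Hence $S=\{a,c\}$.

In the remaining steps, $d\ge3$ and $|S|\ge2$.

\emph{Step 2: $S$ contains points with all coordinates arbitrarily large.} Let $a,b\in S$ with $a_i<b_i$, let $k\ne i$, and let $R\in\R$. We first show that some $s\in S$ satisfies
\begin{equation}\label{eq:grow}
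s_i\ge a_i,\qquad s_k\ge a_k\wedge b_k,\qquad s_j\ge R\quad(j\ne i,k).
\end{equation}
We may assume that $R$ exceeds all coordinates of $a$ and $b$. Let $x$ be the vector of the lower bounds in \eqref{eq:grow}, and $H:=\{y:y_k\le b_k\}$. Then
\[
g:=1_H+1_{A^a}-1_{A^b}-1_{A^x}+\sum_{j\ne i,k}1_{(a_j,b_j]}(y_j)=1_{H\setminus(A^x\cup A^b)}+\ell_{a,x\wedge b}
\]
is a certificate at $x$. The set $Z$ contains the point obtained from $x$ by raising the $k$-th coordinate to $R$. It also contains the point obtained from $a\wedge b$ by raising the $i$-th coordinate to $b_i$. The first agrees with $x$ in all coordinates other than $k$, and the second in coordinate $k$. So \eqref{eq:grow} follows from Lemma \ref{lem:test}(i).

Relabel so that the first coordinate is not constant on $S$. By \eqref{eq:grow} with $(i,k)=(1,2)$, the third coordinate is unbounded above on $S$. Next, choose $a,b\in S$ with $R\le a_3<b_3$ and use $(i,k)=(3,1)$. This gives points of $S$ whose coordinates $2,\dots,d$ are arbitrarily large. Finally, choose two of these with $a_2,b_2,a_3\ge R$ and $a_3<b_3$, and use $(i,k)=(3,2)$. The resulting point has all coordinates at least $R$.

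\emph{Step 3: $S$ is a product.} Let $T_j$ be the $j$-th projection of $S$, which is unbounded above by Step 2. Fix $x\in T_1\times\dots\times T_d$. Choose $p^j\in S$ with $p^j_j=x_j$, and then $v',v,w\in S$ with $p^j<v'<v<w$ for all $j$. By Lemma \ref{lem:corner} with $b=v'$, all vertices of the boxes $[p^j,v]$ and $[p^j,w]$ belong to $S$.

Let $x^K$ agree with $x$ on $K\subset\{1,\dots,d\}$ and with $w$ elsewhere. We prove $x^K\in S$ by induction on $|K|$. For $|K|\le1$, it is one of the vertices just found. For $|K|=2$, say $K=\{1,2\}$, apply Lemma \ref{lem:corner} with $J=\{1\}$ and
\[
a=(x_1,v_2,v_3,\dots,v_d),\qquad b=(v_1,x_2,v_3,\dots,v_d),\qquad c=x^{\{2\}} .
\]
Here $x^K\not\le a$ because $w_3>v_3$. For $|K|\ge3$, say $K\supset\{1,2,3\}$, put $z:=x^K$ and
\[
g(y):=\prod_{j\le3}1_{(z_j,w_j]}(y_j)\prod_{j>3}1_{(-\infty,z_j]}(y_j)=\sum_{L\subset\{1,2,3\}}(-1)^{3-|L|}\,1_{\{y\le x^{K\setminus L}\}} .
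\]
By the induction hypothesis, $g$ is a certificate at $z$. It vanishes at every point $z+\varepsilon e_j$, so $z\in S$ by Lemma \ref{lem:test}. Thus $S=T_1\times\dots\times T_d$, and each $T_j$ is right-closed.

\emph{Step 4: At most two factors are not intervals.} Suppose that none of $T_1,T_2,T_3$ is an interval. For $l\le3$, choose $r_l<t_l<h_l$ with $r_l,h_l\in T_l$ and $t_l\notin T_l$. By right-closedness, $T_l$ misses some interval $[t_l,t_l')$ with $t_l'>t_l$. Three points of $S$ beginning with $(r_1,h_2,r_3)$, $(r_1,r_2,h_3)$ and $(h_1,r_2,r_3)$ form an odd cycle. Lemma \ref{lem:cycle}(ii) gives consistent data and a point $x$ with $V(x)\le V_0(x)<\B(x)$, a contradiction. Hence (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}: sufficiency]
Fix consistent data and $F\in\Fex$. We have $F\le\B\le M$ and $\B(s)=\pi_s$ on $S$. Directly from \eqref{eq:B},
\begin{equation}\label{eq:lip}
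\B(y)\le\B(z)+\sum_j\big(F_j^*(y_j)-F_j^*(z_j)\big)^+\qquad\text{for all }y,z\in\R^d .
\end{equation}
If $S=\emptyset$, the comonotone coupling attains $\B=M$. In the other cases, fix $x$ and put $q:=\B(x)$.

\emph{Case 1: $S=\{s\}$.} It suffices to find a coupling $\mu$ of the $\nu_j$ with $\mu(A^s)\le\pi_s$ and $\mu(A^x)\ge q$. Indeed, $M(s)\ge\pi_s$ and $M(x)\ge q$, so a suitable mixture of $\mu$ with the comonotone coupling lies in $\Q$ and gives mass at least $q$ to $A^x$.

Put $v_j:=F_j^*(s_j)$ and $w:=1-\sum_j(1-v_j)$. By consistency, $w\le\pi_s$. Let $\nu_j'$ be the image under $G_j$ of Lebesgue measure on $(r_j,r_j+q)$, where $0\le r_j\le u_j-q$. As the $r_j$ vary, $\alpha:=\sum_j\nu_j'((s_j,\infty))$ takes all values in
\[
\Big[\sum_j(q-v_j)^+,\ \sum_j\big(q\wedge\tau_j(s)\big)\Big].
\]
The right endpoint is at least $q-\pi_s$, since $q\le\beta_s(x)$. The left endpoint is $0$ unless $q>v_i$ for some $i$, and then it is at most $q-v_i+\sum_{j\ne i}(1-v_j)=q-w$. So we can arrange that $q-\pi_s\le\alpha\le q+\pi_s-w$.

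Measures on $\R$ of common mass $m$, with masses $\alpha_j$ on $(s_j,\infty)$, have a coupling that gives mass $(m-\sum_j\alpha_j)^+$ to $A^s$. This is the pointwise sharpness of the lower \FH{} bound \cite{R}. Apply it to the $\nu_j'$ and to the $\nu_j-\nu_j'$, and let $\mu$ be the sum of the two couplings. Then $\mu(A^x)\ge q$ and
\[
\mu(A^s)=(q-\alpha)^++(w-q+\alpha)^+=\max\{0,\ w,\ q-\alpha,\ w-q+\alpha\}\le\pi_s .
\]

\emph{Case 2: $d=2$ and $S=\{a,c\}$.} The triples $(H(a),H(c),H(x))$, where $H$ is a distribution function with marginals $F_1^*,F_2^*$, form a compact convex set. We must show that it contains $(\B(a),\B(c),\B(x))$. If it does not, some linear functional is strictly larger at this triple than on the whole set. Two of its three coefficients are both non-negative or both non-positive. Let $z\in\{a,c,x\}$ be the point that belongs to the third coefficient.

By \cite[Theorem 3.2.3]{N}, the functions
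\begin{align*}
H^+(y)&:=M(y)\wedge\Big(\B(z)+\sum_j\big(F_j^*(y_j)-F_j^*(z_j)\big)^+\Big),\\
H^-(y)&:=\big(F_1^*(y_1)+F_2^*(y_2)-1\big)^+\vee\Big(\B(z)-\sum_j\big(F_j^*(z_j)-F_j^*(y_j)\big)^+\Big)
\end{align*}
are distribution functions with marginals $F_1^*,F_2^*$ and value $\B(z)$ at $z$, because $\B(z)$ lies between the classical \FH{} bounds. By \eqref{eq:lip} and $F\le\B\le M$, we have $H^-\le\B\le H^+$. So the functional is at least as large at $H^+$ or at $H^-$ as at $\B$, a contradiction.

\emph{Case 3: Condition (b).} We use the principle of Topkis \cite{To} that minimizing over a lattice preserves submodularity. Enlarge $S$ by the points $(-\infty,+\infty)$ and $(+\infty,-\infty)$, with $\pi=0$ there. Then $\B=\inf_s\beta_s$ over the enlarged set. For $s,t$ in this set, put
\[
p:=(s_1\wedge t_1,\ s_2\vee t_2),\qquad p':=(s_1\vee t_1,\ s_2\wedge t_2).
\]
Either $\{p,p'\}=\{s,t\}$, or $s$ and $t$ are comparable points of $S$. In both cases $p$ and $p'$ belong to the enlarged set, and $\pi_s+\pi_t\ge\pi_p+\pi_{p'}$ because $F$ is a distribution function. For real numbers $\xi\le\xi'$ and $\sigma,\sigma'$, convexity gives
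\[
(\xi-\sigma)^++(\xi'-\sigma')^+\ge(\xi-\sigma\wedge\sigma')^++(\xi'-\sigma\vee\sigma')^+ .
\]
For $y\le y'$ it follows that $\beta_s(y)+\beta_t(y')\ge\beta_p(y_1,y_2')+\beta_{p'}(y_1',y_2)$. Taking the infimum over $s$ and $t$ gives
\[
\B(y)+\B(y')\ge\B(y_1,y_2')+\B(y_1',y_2).
\]
Moreover, $\B$ is right-continuous by \eqref{eq:lip}, and it has the correct limits at infinity since $F\le\B\le M$. Therefore $\B\in\Fex$.

\emph{Case 4: Condition (c).} Assume that $T_3,\dots,T_d$ are intervals, and let $X$ have distribution function $F$ on an atomless probability space. Put
\[
h_j:=\min\{t\in T_j:t\ge x_j\},\qquad L_j:=\bigcup_{t\in T_j,\ t\le x_j}(-\infty,t],\qquad I_j:=(-\infty,h_j]\setminus L_j,
\]
and $\delta_j:=\nu_j(I_j\cap(-\infty,x_j])$. For $j\ge3$, either $I_j=\emptyset$, or $L_j=\emptyset$ and $\delta_j=u_j\ge q$. It suffices to find an event $\Gamma\subset\{X\le h\}$ with
\begin{equation}\label{eq:Gamma}
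\mathbb P(\Gamma)=q,\qquad \mathbb P(\Gamma\cap\{X_j\in I_j\})\le\delta_j\quad\text{for all }j .
\end{equation}
Indeed, we can then rearrange each $X_j$ within the event $\{X_j\in I_j\}$, preserving its law, so that $X\le x$ on $\Gamma$. Each half-line $(-\infty,t]$ with $t\in T_j$ either contains $I_j$ or misses it, so the events $\{X\le s\}$, $s\in S$, do not change.

Split $\{X\le h\}$ into $E_0,E_1,E_2,E_{12}$, according as $X_j\in I_j$ holds for neither $j\in\{1,2\}$, for $j=1$ only, for $j=2$ only, or for both. Let $m_0,m_1,m_2,m_{12}$ be their probabilities. Let $\Gamma'$ consist of $E_0$ and of subsets of $E_1$, $E_2$, $E_{12}$ with probabilities
\[
m_1\wedge\delta_1,\qquad m_2\wedge\delta_2,\qquad m_{12}\wedge(\delta_1-m_1)^+\wedge(\delta_2-m_2)^+ .
\]
Then $\Gamma'$ satisfies the inequalities in \eqref{eq:Gamma} for $j=1,2$. Moreover, $\mathbb P(\Gamma')-m_0$ equals one of $\delta_1+\delta_2$, $\delta_1+m_2$, $m_1+\delta_2$ and $m_1+m_2+m_{12}$. In other words, for some $K\subset\{1,2\}$,
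\[
\mathbb P(\Gamma')=\mathbb P\big(X\le h,\ X_j\in L_j\text{ for }j\in K\big)+\sum_{j\in K}\delta_j .
\]
If $L_j=\emptyset$ for some $j\in K$, this is at least $\delta_j=u_j\ge q$. Otherwise it is the limit of $\beta_s(x)\ge q$ along points $s\in S$ with $s_j=h_j$ for $j\notin K$ and $(-\infty,s_j]\uparrow L_j$ for $j\in K$. Hence $\mathbb P(\Gamma')\ge q$, and any $\Gamma\subset\Gamma'$ of probability $q$ satisfies \eqref{eq:Gamma}.
\end{proof}

\appendix
\section{Computing the best possible bound for the class $\Frel$ is NP-hard}\label{sec:hard}

The fractional chromatic number $\chi$ of a graph is the least total weight of a non-negative weighting of its independent sets that covers every vertex with weight at least $1$. Computing $\chi$ is NP-hard \cite{LY}. By the following identity, so is computing $V_0$ when $d$ is part of the input. Unless $\mathrm P=\mathrm{NP}$, no formula that can be evaluated in polynomial time gives $V_0$ for all $d$ and all finite $S$.

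\begin{proposition}
Consider a graph on $\{1,\dots,d\}$ with at least one edge. Let each $\nu_j$ be uniform on $\{0,1\}$, let $S:=\{\mathbf 1-e_i-e_j: ij\text{ is an edge}\}$, and let $\pi:=0$. Then
\[
V_0(\mathbf 1)=\frac{\chi}{2(\chi-1)} .
\]
\end{proposition}

\begin{proof}
Identify $y\in\{0,1\}^d$ with $\{j:y_j=0\}$. A measure in $\Q_0$ of mass $m$ is then the same as a weighting of the independent sets, of total weight $m$, that covers every vertex with weight between $m-\frac12$ and $\frac12$. Hence $m\ge(m-\frac12)\chi$, which is the upper bound.

Conversely, subsets of independent sets are independent, so some weighting of total weight $\chi$ covers every vertex with weight exactly $1$. Divide it by $2(\chi-1)$. Since $\chi\ge2$, the result belongs to $\Q_0$, and it has the stated mass.
\end{proof}

\end{document}
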